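\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\F}{\mathcal F}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Emb}{\mathrm{Emb}}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf Proof of #1.}\ }{\hfill$\lozenge$\par\medskip}

\begin{document}
\title{Positions of a noncompact space in Urysohn's universal metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC: 51F99, 03E15, 22F50}

\begin{abstract}
\noindent Melleray proved that a Polish metric space $X$ has only one position in the Urysohn space $\U$, up to isometries of $\U$, exactly when $X$ is compact. We show that in every other case homogeneity fails as badly as it can. If $X$ is not compact, then classifying its copies in $\U$ is a universal orbit equivalence relation, and every continuous isometric action of a Polish group on $X$ is the action of the full stabilizer of some copy of $X$. In particular, $X$ has a copy which no nontrivial isometry of $\U$ preserves.
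\end{abstract}
\maketitle

\section{Introduction}

\noindent Urysohn's space $\U$, introduced in \cite{Ury}, is the only Polish metric space which contains a copy of every Polish metric space and in which isometries between finite subsets extend to the whole space. Urysohn asked how far this homogeneity goes. Call two subsets of $\U$ \emph{congruent} if an isometry of $\U$ maps one onto the other. The answer is as follows.

\begin{thm}\label{known}
{\rm (1) (Huhunai\v{s}vili \cite{Huh})} Every isometry between compact subsets of $\U$ extends to an isometry of $\U$.\\
{\rm (2) (Melleray \cite[Theorem 4.1]{Mel})} Every noncompact Polish metric space has two copies in $\U$ which are not congruent.
\end{thm}

\noindent Some particular positions have been studied. Using Kat\v{e}tov's construction \cite{Kat}, Uspenskij \cite{Usp} gave every $X$ a copy all of whose isometries extend to $\U$. Niemiec \cite{Nie1} characterized the spaces having a central copy, that is, one over which all one-point extensions are realized, even after adding finitely many points. In the opposite direction, Panagiotopoulos \cite{Pan} proved that a generic isometry of a generic subspace of $\U$ does not extend.

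Much more is known when the isometry type of the subset is free to vary. Gao and Kechris \cite{GK} proved that congruence of closed subsets of $\U$ is a universal orbit equivalence relation, and Melleray \cite{Mel2} proved that every Polish group is isomorphic to the stabilizer of a closed subset of $\U$. In both results the information is stored in the metric of the subset, which is built for that purpose. Here the space $X$ is given in advance (it may be $\N$, $\R$, or $\U$ itself), and only its position may be chosen. This leads to two problems.

\medskip
\noindent{\bf Question 1.} How complicated is the classification of the copies of $X$ up to congruence?

\medskip
\noindent{\bf Question 2.} Which groups occur as the stabilizer $\Iso(\U,X')$ of a copy $X'$ of $X$, and how can they act on $X'$?

\medskip
\noindent There are obvious restrictions: congruence is an orbit equivalence relation, and a stabilizer is a Polish group acting continuously by isometries. We prove that, for noncompact $X$, there are no others.

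\begin{thm}\label{main}
For a Polish metric space $X$, the following are equivalent:\\
(a) $X$ is not compact.\\
(b) Some copy $X'\subseteq\U$ of $X$ satisfies $\Iso(\U,X')=\{id\}$.\\
(c) For every Polish group $G$ and every continuous morphism $\pi\colon G\to\Iso(X)$, there are an isometric map $j\colon X\to\U$ and an isomorphism of topological groups $\Phi\colon G\to\Iso(\U,j(X))$ such that $\Phi(g)\circ j=j\circ\pi(g)$ for all $g$.\\
(d) Congruence of copies of $X$ is a universal orbit equivalence relation.\\
(e) The action of $\Iso(\U)$ on the isometric maps from $X$ to $\U$ induces a universal orbit equivalence relation.
\end{thm}

\noindent So the copies of $X$ form either one congruence class or continuum many. In the second case congruence is not Borel, and admits no classification by countable structures. Both questions are answered by a single statement, Theorem \ref{general}, whose proof does not use Theorem \ref{known}(2).

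The difficulty is that $X$ has no room to store information. We therefore store it in a set of auxiliary points of $\U$, and arrange that this set can be recovered from the pair $(\U,X)$. Section \ref{recover} gives the recovery mechanism, and section \ref{build} the construction.

Several ingredients come from earlier work. Coding a group by orbits of Kat\v{e}tov maps goes back to \cite{GK} (see also \cite{Nie2}), and witnesses placed at increasing distances are used in \cite{Mel2}. For unbounded $X$ we add points whose distances to far away points of $X$ cannot be decreased, in the spirit of the saturated maps of \cite{Mel}. To do this equivariantly we adapt an averaging procedure of Dress \cite{Dre}, as presented in \cite[Proposition 3.1]{Lan}.

\section{Notations and definitions}\label{nota}

\noindent Metric spaces are nonempty, and a \emph{Polish metric space} is a complete separable one. An \emph{isometric map} preserves distances; an \emph{isometry} is also onto. The group $\Iso(X)$ and the space $\Emb(X)$ of isometric maps from $X$ to $\U$ carry the topology of pointwise convergence; they are Polish when $X$ is. We write $\Iso(\U,X')=\{\varphi\in\Iso(\U)\colon\varphi(X')=X'\}$.

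A \emph{Kat\v{e}tov map} on a pseudometric space $Z$ is a function $f\colon Z\to\R$ with
$$|f(v)-f(w)|\le d(v,w)\le f(v)+f(w)\qquad(v,w\in Z).$$
The set of these maps is $E(Z)$, and $\|\cdot\|$ is the supremum norm. For $f,f'\in E(Z)$ one has $\|f-f'\|\le\inf(f+f')$. If $A\subseteq Z$ and $f\in E(A)$, then $v\mapsto\inf_{s\in A}(f(s)+d(s,v))$ extends $f$ to an element of $E(Z)$. We shall use two facts about $\U$.

\smallskip
\noindent(U1) A Polish metric space $Z$ is isometric to $\U$ as soon as, for every finite $A\subseteq Z$, $f\in E(A)$ and $\varepsilon>0$, some $z\in Z$ satisfies $|d(z,s)-f(s)|\le\varepsilon$ for all $s\in A$. This is classical; see \cite[section 3.2]{Mel}. In particular, multiplying the metric of $\U$ by a positive constant gives a space isometric to $\U$.

\smallskip
\noindent(U2) An isometry of $\U$ fixing each point of a closed ball of radius $1$ is the identity \cite[Theorem 3.1]{Mel}.

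\smallskip
For a Polish space $P$, we let $\F(P)$ be the set of its closed subsets, with the Effros Borel structure. A \emph{Borel $G$-space} is a standard Borel space with a Borel action of the Polish group $G$; the relation of lying in the same orbit is called an \emph{orbit equivalence relation}. It is \emph{universal} if every orbit equivalence relation, of any Polish group, is Borel reducible to it. Universal ones exist \cite{BK}. Isometry on $\F(\U)$ is Borel reducible to an orbit equivalence relation \cite{GK}, so the copies of a given $X$ form a Borel subset of $\F(\U)$, and congruence on this set is an orbit equivalence relation. We also need the following.

\smallskip
\noindent(B1) Every Borel $G$-space has an equivariant Borel injection into $\F(G)^{\N}$, on which $G$ acts by left translation \cite[Theorem 2.6.1]{BK}.

\smallskip
\noindent(B2) An equivalence relation on a Polish space has a Borel transversal if its classes are closed and the saturation of each open set is Borel. An injective Borel map between standard Borel spaces has Borel image and Borel inverse \cite[12.16 and 15.2]{Kec}.

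\section{Recovering a set from a copy of $X$}\label{recover}

\noindent In this section $X$ is a fixed noncompact Polish metric space.

\subsection{Governing sets}

Let $Z$ be a (pseudo)metric space containing $X$. Put $\sigma=1$ if $X$ is unbounded and $\sigma=-1$ if $X$ is bounded. For $x\in X$ and $z,s\in Z$, let
$$\delta_x(z,s)=d(z,s)+\sigma\big(d(z,x)-d(s,x)\big)\ \ge0 .$$
Thus $\delta_x(z,s)=0$ means that $z$ lies between $x$ and $s$ in the unbounded case, and that $s$ lies between $z$ and $x$ in the bounded case. In both cases,
\begin{equation}\label{chain}
\delta_x(z,t)+\delta_x(t,s)=\delta_x(z,s)+\big(d(z,t)+d(t,s)-d(z,s)\big).
\end{equation}
We define \emph{small} sets $F\subseteq Z$ and \emph{large} sets $L\subseteq X$ as follows.

\smallskip
\noindent- If $X$ is unbounded, $F$ is small when $F\setminus X$ is finite, and $L$ is large when $X\setminus L$ is bounded.\\
- If $X$ is bounded, $F$ is small when it is finite, and only $X$ is large.

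\smallskip
\noindent Finite unions of small sets are small. Finite intersections of large sets are large, and large sets are nonempty.

Let $X\subseteq S\subseteq Z$. We say that $S$ \emph{governs} $z\in Z$ if for each $\varepsilon>0$ there are a small $F\subseteq S$ and a large $L$ such that
$$\forall x\in L\ \exists s\in F\quad\delta_x(z,s)<\varepsilon .$$
It governs a set if it governs each of its points. This notion depends only on the pair $(Z,X)$, so it is preserved by isometries which map $X$ onto $X$.

\begin{lem}\label{trans}
(1) The set of points governed by $S$ is closed and contains $S$.\\
(2) Suppose that $S$ governs $z$ and $S'$ governs $S$, and let $\varepsilon>0$. There are a small $F'\subseteq S'$ and a large $L$ such that, for each $x\in L$, some $t\in S$ and $s\in F'$ satisfy
$$\delta_x(z,s)<2\varepsilon\quad\mbox{and}\quad d(z,t)<d(z,s)+2\varepsilon .$$
In particular, $S'$ governs $z$.
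\end{lem}

\begin{pf}{Lemma \ref{trans}}
For (1), note that $\delta_x(z,z)=0$ and that $\delta_x(\cdot,s)$ is $2$-Lipschitz.

For (2), take $F\subseteq S$ and $L_0$ as in the definition, for $z$ and $\varepsilon$. For each of the finitely many $t\in F\setminus X$, take $F_t\subseteq S'$ and $L_t$ for $t$ and $\varepsilon$. Put $F'=(F\cap X)\cup\bigcup_tF_t$ and $L=L_0\cap\bigcap_tL_t$. Given $x\in L$, there is $t\in F$ with $\delta_x(z,t)<\varepsilon$, and then $s\in F'$ with $\delta_x(t,s)<\varepsilon$ (take $s=t$ if $t\in X$). The two terms on the right of \eqref{chain} are nonnegative, so each is less than $2\varepsilon$.
\end{pf}

\noindent Call $M\subseteq Z$ \emph{independent} if for every $y\in M$, every small $F\subseteq X\cup M$ and every large $L$, there is $x\in L$ such that
$$\forall s\in F\quad\delta_x(y,s)\ge\tfrac12\min\big(1,d(y,s)\big).$$

\begin{prop}\label{smallest}
If $M$ is independent and $X\cup M$ governs $Z$, then $\overline{X\cup M}$ is the smallest closed subset of $Z$ which contains $X$ and governs $Z$.
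\end{prop}

\begin{pf}{Proposition \ref{smallest}}
Let $S$ be such a closed set, $y\in M$, and $0<\varepsilon<\frac14$. Apply Lemma \ref{trans}(2) with $z=y$ and $S'=X\cup M$, and choose $x\in L$ by independence applied to $F'$. The resulting $s$ and $t$ satisfy $d(y,s)<4\varepsilon$, hence $d(y,t)<6\varepsilon$. Since $t\in S$ and $\varepsilon$ is arbitrary, $y\in S$.
\end{pf}

\subsection{Governed one-point extensions}

To use this proposition inside $\U$, we must realize finite extensions by governed points, without making any choice.

Let $Z\supseteq X$ be a pseudometric space, $\bar v\in Z^p$ and $\bar r\in(0,\infty)^p$. Put
$$\lambda=\tfrac12\max\Big(0,\max_{i,j}\big(d(v_i,v_j)-r_i-r_j\big)\Big),\qquad q(v)=\lambda+\min_i\big(r_i+d(v_i,v)\big).$$
The choice of $\lambda$ ensures that $q\in E(Z)$, and one has $q(v)=\min_i(q(v_i)+d(v_i,v))$. If $X$ is bounded, we set $T[\bar v,\bar r]=q$.

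Suppose that $X$ is unbounded. For $x\in X$ and $f\in E(X)$, let
$$\ell(x)=\max_i|d(x,v_i)-q(v_i)|,\qquad f^*(x)=\sup_{s\in X}\big(d(x,s)-f(s)\big).$$
These functions are $1$-Lipschitz, $\ell\le q$ on $X$, and $f^*\le f$. Adding the inequalities $f(x)+f^*(x')\ge d(x,x')$ and $f^*(x)+f(x')\ge d(x,x')$ shows that $\frac12(f+f^*)\in E(X)$. Therefore
$$f_0=q_{|X},\qquad f_{m+1}=\max\big(\ell,\tfrac12(f_m+f_m^*)\big)$$
defines a nonincreasing sequence in $E(X)$, bounded below by $\ell$. Let $f_\infty\in E(X)$ be its pointwise limit, and set
$$T[\bar v,\bar r](v)=\min\Big(q(v),\ \inf_{x\in X}\big(f_\infty(x)+d(x,v)\big)\Big).$$
In both cases, the definition commutes with isometries which map $X$ onto $X$.

\begin{lem}\label{ext}
The map $T=T[\bar v,\bar r]$ belongs to $E(Z)$, satisfies $T\le q$, and has the following properties.\\
(1) If $f\in E(Z)$ and $|r_i-f(v_i)|\le\varepsilon$ for all $i$, then $|T(v_i)-f(v_i)|\le2\varepsilon$ for all $i$.\\
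(2) $\|T[\bar v,\bar r]-T[\bar v',\bar r]\|\le4\max_id(v_i,v_i')$.\\
(3) If $z$ is a point of a larger space and $d(z,\cdot)=T$ on $Z$, then $X\cup\{v_1,\dots,v_p\}$ governs $z$.
\end{lem}

\begin{pf}{Lemma \ref{ext}}
In the unbounded case, the inequalities $\ell\le f_\infty\le q$ give
$$|f_\infty(x)-q(v_i)|\le d(x,v_i)\le f_\infty(x)+q(v_i).$$
So $f_\infty$ on $X$ and $q$ on $\{v_1,\dots,v_p\}$ together form a Kat\v{e}tov map, and $T$ is its extension to $Z$ described in section \ref{nota}. Thus, in both cases, $T\in E(Z)$, $T\le q$ and $T(v_i)=q(v_i)$.

(1) The hypothesis gives $\lambda\le\varepsilon$, so $q(v_i)\le\lambda+r_i\le f(v_i)+2\varepsilon$. Also $r_j+d(v_j,v_i)\ge f(v_i)-\varepsilon$ for all $j$, so $q(v_i)\ge f(v_i)-\varepsilon$.

(2) Let $t=\max_id(v_i,v_i')$, and use primes for the objects attached to $\bar v'$. Then $|\lambda-\lambda'|\le t$ and $\|q-q'\|\le2t$, which settles the bounded case. Next $|q(v_i)-q'(v_i')|\le3t$, so $\|\ell-\ell'\|\le4t$. The operation $f\mapsto f^*$ does not increase distances, so $\|f_m-f_m'\|\le4t$ by induction. This inequality passes to $f_\infty$ and to $T$.

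(3) In the bounded case, for each $x$ there is $i$ with $q(x)=q(v_i)+d(v_i,x)$, that is, $\delta_x(z,v_i)=0$.

In the unbounded case, $f_m^*$ increases pointwise to $f_\infty^*$, so that $f_\infty=\max(\ell,\frac12(f_\infty+f_\infty^*))$. Hence at each $x$ either $f_\infty(x)=\ell(x)$ or $f_\infty(x)=f_\infty^*(x)$. Let $x$ belong to the large set on which $d(x,v_i)\ge q(v_i)$ for all $i$. The first alternative gives $\delta_x(z,v_i)=0$ for some $i$, and the second gives $\inf_{s\in X}\delta_x(z,s)=0$. Since $X\cup\{v_1,\dots,v_p\}$ is small, this proves (3).
\end{pf}

\section{Copies with prescribed symmetries}\label{build}

\subsection{Reformulating the problem}

We shall prove that any Borel action can be reproduced, together with its stabilizers, by copies of $X$.

\begin{thm}\label{general}
Let $X$ be a noncompact Polish metric space, $G$ a Polish group, $\pi\colon G\to\Iso(X)$ a continuous morphism and $\Omega$ a Borel $G$-space. There are Borel maps $\omega\mapsto j_\omega$ from $\Omega$ to $\Emb(X)$, and $c\colon G\times\Omega\to\Iso(\U)$, such that:\\
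(1) $c(gh,\omega)=c(g,h\omega)\,c(h,\omega)$ and $c(g,\omega)\circ j_\omega=j_{g\omega}\circ\pi(g)$;\\
(2) for all $\omega,\omega'\in\Omega$, the map $g\mapsto c(g,\omega)$ is a homeomorphism from $\{g\in G\colon g\omega=\omega'\}$ onto $\{\varphi\in\Iso(\U)\colon\varphi(j_\omega(X))=j_{\omega'}(X)\}$.
\end{thm}

\noindent We first explain why this is enough.

\begin{pf}{Theorem \ref{main}}
Assume (a). Taking for $\Omega$ a single point gives (c), and (c) with $G$ trivial gives (b). Now take for $\Omega$ a Borel $G$-space inducing a universal relation, and let $\pi$ be trivial. If $\omega$ and $\omega'$ are in the same orbit, then so are $j_\omega$ and $j_{\omega'}$, by (1). This in turn implies that $j_\omega(X)$ and $j_{\omega'}(X)$ are congruent, which by (2) implies that $\omega$ and $\omega'$ are in the same orbit. The map $\omega\mapsto j_\omega(X)$ is Borel, since $j_\omega(X)$ meets an open set exactly when the image of a fixed countable dense subset of $X$ does. This proves (d) and (e).

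Conversely, let $X$ be compact. By Theorem \ref{known}(1), the relations in (d) and (e) have only one class. Add to $X$ two points at distance $1$ from each other and at distance $1+\mathrm{diam}(X)$ from all points of $X$, and embed the result in $\U$. The exchange of these two points extends to an isometry of $\U$. So one copy of $X$, and hence every copy, has a nontrivial stabilizer. Thus (b) and (c) fail too.
\end{pf}

\noindent We also obtain an exact description of the possible sets of extendable isometries. Recall that a subgroup of $\Iso(X)$ is \emph{Polishable} if it has a Polish group topology making the inclusion continuous. Closed subgroups and countable subgroups are examples.

\begin{coro}\label{polishable}
Let $X$ be a noncompact Polish metric space and $H$ a subgroup of $\Iso(X)$. One can embed $X$ in $\U$ so that the isometries of $X$ which extend to $\U$ are precisely the elements of $H$ if, and only if, $H$ is Polishable. One can then require all these extensions to be unique.
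\end{coro}

\begin{pf}{Corollary \ref{polishable}}
The group of extendable isometries is the quotient of the Polish group $\Iso(\U,X)$ by the closed kernel of the restriction morphism, so it is Polishable. For the converse, apply Theorem \ref{main}(c) to the inclusion of $H$.
\end{pf}

\noindent The rest of the paper proves Theorem \ref{general}. We write $gx$ for $\pi(g)(x)$, and fix $a\in X$ and a compatible left-invariant metric $d_G\le1$ on $G$.

If $X$ is bounded, it is not totally bounded. By (U1) we may rescale its metric, so we assume in that case that
\begin{equation}\label{net}
\mbox{for each finite $F\subseteq X$ there is $x\in X$ with $d(x,s)\ge2$ for all $s\in F$.}
\end{equation}
By (B1) we may assume that $\Omega$ is the space of all sequences $\omega=(F_k)_{k\ge1}$ of closed subsets of $G$. Put $u_0=0$ and, for $k\ge1$,
$$u_k(\omega,g)=d_G(g,F_k)\in[0,1],$$
with the value $1$ if $F_k$ is empty. These functions are Borel in $\omega$ and $1$-Lipschitz in $g$, and $u_k(h\omega,hg)=u_k(\omega,g)$.

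\subsection{The construction}

All our spaces will be completions of a single set, for different pseudometrics. Let
$$I_n=X\sqcup\big(G\times\{0,\dots,n-1\}\big),\qquad I=\bigcup_{n\ge0}I_n ,$$
where $G$ acts on $X$ through $\pi$, and by $g(h,n)=(gh,n)$. The points $y_k(g)=(g,2k)$ will be called \emph{markers}. Fix countable dense sets $X_0\subseteq X$ and $G_0\subseteq G$ with $1\in G_0$, and let $D=X_0\cup(G_0\times\N)$.

To each odd $n$ assign a finite tuple $\bar v$ from $D\cap I_n$ and a tuple $\bar r$ of positive rationals of the same length, so that every pair of such tuples from $D$ and the positive rationals occurs. To each $k\ge1$ assign a point $w_k\in D\cap I_{2k}$, so that every point of $D$ occurs infinitely often.

By induction on $n$ we define pseudometrics $d_\omega$ on $I_n$, for $\omega\in\Omega$, which extend the metric of $I_0=X$ and satisfy, for all $v,w\in I_n$:

\smallskip
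\noindent(P1) $d_{g\omega}(gv,gw)=d_\omega(v,w)$;\\
(P2) $\omega\mapsto d_\omega(v,w)$ is Borel;\\
(P3) $\sup_\omega d_\omega(a,v)<\infty$, and $\sup_\omega d_\omega(v,gv)\to0$ as $g\to1$.

\smallskip
\noindent By (P1) and (P3), for each $v$,
\begin{equation}\label{unif}
\sup_\omega d_\omega(gv,hv)\to0\quad\mbox{as }d_G(g,h)\to0 .
\end{equation}
In particular $D\cap I_n$ is dense in $(I_n,d_\omega)$ for every $\omega$.

To pass from $I_n$ to $I_{n+1}$, we give maps $f_g^\omega\in E(I_n,d_\omega)$ for $g\in G$, and a pseudometric $\Delta^\omega$ on $G$, such that
\begin{equation}\label{amalg}
\|f_g^\omega-f_h^\omega\|\le\Delta^\omega(g,h)\le\inf(f_g^\omega+f_h^\omega).
\end{equation}
We then set $d_\omega((g,n),v)=f_g^\omega(v)$ for $v\in I_n$, and $d_\omega((g,n),(h,n))=\Delta^\omega(g,h)$. The inequalities \eqref{amalg} are the triangle inequalities involving two new points and an old one, so we obtain a pseudometric. We often omit $\omega$ from the notation.

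\medskip
\noindent{\bf Odd steps.} Let $(\bar v,\bar r)$ be assigned to $n$. Put $f_g=T[g\bar v,\bar r]$, computed in $(I_n,d_\omega)$, and $\Delta(g,h)=\|f_g-f_h\|$. Then \eqref{amalg} holds. Property (P3) for the new points follows from (P3) on $I_n$, the bound $T\le q$, and Lemma \ref{ext}(2).

\medskip
\noindent{\bf Even steps.} Let $n=2k$. If $k=0$, choose $\rho_0\ge1$, with $\rho_0\ge\mathrm{diam}(X)$ if $X$ is bounded, and let $\beta_g=0$. If $k\ge1$, use (P3) to choose $\rho_k\ge\rho_{k-1}+3$ such that
$$d_\omega(a,y_0(1))\le\rho_k-1\quad\mbox{and}\quad d_\omega(a,w_k)\le\rho_k-1\qquad\mbox{for all }\omega,$$
and let
$$\beta_g(v)=\max\big(0,\ 1-d(y_0(g),v),\ \tfrac12-d(gw_k,v)\big).$$
In both cases, put
\begin{equation}\label{marker}
f_g(v)=3+u_k(\omega,g)+\max\big(d(ga,v),\ \rho_k-\beta_g(v)\big).
\end{equation}
For $k\ge1$, this function is constant on a large ball around $ga$, except for a dip of depth $1$ at $y_0(g)$ and a dip of depth at least $\frac12$ at $gw_k$. It is $1$-Lipschitz, and
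\begin{equation}\label{lower}
f_g(v)\ge3+d(ga,v),
\end{equation}
so it is a Kat\v{e}tov map. With $N=\|f_g-f_h\|$, put
$$\Delta(g,h)=N+\min\big(1,N+d_G(g,h)\big).$$
This is a pseudometric. Since $u_k$ and $\beta_g$ take values in $[0,1]$, we have $N\le d(ga,ha)+2$. So $\Delta(g,h)\le d(ga,ha)+3$, and \eqref{amalg} follows from \eqref{lower}. The definition also gives
\begin{equation}\label{strict}
\Delta(g,h)\ge d_G(g,h),\qquad\Delta(g,h)-N\ge\tfrac12\min\big(1,\Delta(g,h)\big).
\end{equation}
Finally, $f_g(a)\le4+\max(d(ga,a),\rho_k)$, $\Delta(g,h)\le2N+d_G(g,h)$, and
$$N\le d_G(g,h)+d(ga,ha)+d(y_0(g),y_0(h))+d(gw_k,hw_k),$$
where the last two terms are absent if $k=0$. So (P3) holds for the new points.

\medskip
At both kinds of steps, the formulas give $f^{h\omega}_{hg}(hv)=f^\omega_g(v)$, and (P1) follows. Every supremum or infimum over $X$ or $I_n$ in these formulas involves a continuous function, so it can be taken over $X_0$ or $D\cap I_n$. Hence (P2) is preserved as well.

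Let $Z_\omega$ be the completion of the metric quotient of $(I,d_\omega)$. We use the same names for points of $I$ and their images in $Z_\omega$. This is a Polish metric space containing $X$. By (P1), each $g\in G$ induces an isometry $\hat g\colon Z_\omega\to Z_{g\omega}$ which extends $\pi(g)$.

\begin{lem}\label{ury}
Each $Z_\omega$ is isometric to $\U$.
\end{lem}

\begin{pf}{Lemma \ref{ury}}
Let $f$ be a Kat\v{e}tov map on $\{z_1,\dots,z_p\}\subseteq Z_\omega$, extend it to $Z_\omega$, and let $\varepsilon>0$. Choose $v_i\in D$ within $\varepsilon$ of $z_i$, and positive rationals $r_i$ within $\varepsilon$ of $f(v_i)$. If $(\bar v,\bar r)$ is assigned to $n$, then Lemma \ref{ext}(1) shows that $z=(1,n)$ satisfies $|d(z,z_i)-f(z_i)|\le4\varepsilon$ for all $i$. Now apply (U1).
\end{pf}

\subsection{Isometries which preserve $X$}

Let $M\subseteq Z_\omega$ be the set of all markers, and $Y_k$ the closure of $\{y_k(g)\colon g\in G\}$. Given a second parameter $\omega'$, we write $M'$, $Y_k'$ and $y_k'(g)$ for the corresponding objects in $Z_{\omega'}$.

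\begin{lem}\label{colors}
If $\varphi\colon Z_\omega\to Z_{\omega'}$ is an isometry and $\varphi(X)=X$, then $\varphi(Y_k)=Y_k'$ for all $k$.
\end{lem}

\begin{pf}{Lemma \ref{colors}}
The set $X\cup M$ governs its own points. By Lemma \ref{ext}(3), Lemma \ref{trans}(2) and induction, it governs each $I_n$. By Lemma \ref{trans}(1), it governs $Z_\omega$.

We claim that $M$ is independent. First we show that, for all $y,s\in M$ and all $x\in X$,
\begin{equation}\label{indep}
|d(y,x)-d(s,x)|\le d(y,s)-\tfrac12\min\big(1,d(y,s)\big).
\end{equation}
For two markers with the same index $k$, this follows from \eqref{strict}. Otherwise, by symmetry, let $y=y_k(g)$ and $s=y_j(h)$ with $j<k$. Write $b=ga$ and $u=u_k(\omega,g)$. By \eqref{lower} for $y$,
$$d(s,x)-d(y,x)\le d(s,b)+d(b,x)-3-d(b,x)\le d(y,s)-6 .$$
By \eqref{lower} for $s$, we have $d(s,x)\ge3$ and $d(s,x)+d(s,b)\ge d(b,x)+6$. Hence \eqref{marker} gives
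$$d(y,x)-d(s,x)\le3+u+\max\big(d(b,s)-6,\ \rho_k-3\big)\le d(y,s)-2 .$$
This proves \eqref{indep}, which is the inequality required for independence when $s\in M$, whatever $x$ is.

It remains to treat the points $s\in F\cap X$, where $F$ is small. If $X$ is unbounded, \eqref{lower} gives $\delta_x(y,s)=d(y,s)+d(y,x)-d(s,x)\ge6$ for every $x$. If $X$ is bounded, then $\rho_k\ge\mathrm{diam}(X)$, so $d(y,\cdot)$ varies by at most $1$ on $X$. Choosing $x$ by \eqref{net} for the finite set $F\cap X$, we get $\delta_x(y,s)\ge d(s,x)-1\ge1$ for all $s\in F\cap X$. The claim is proved.

Proposition \ref{smallest} now shows that $\varphi(\overline{X\cup M})=\overline{X\cup M'}$. By \eqref{marker},
\begin{equation}\label{band}
\rho_k+2\le d(y,X)\le\rho_k+4\qquad(y\in Y_k).
\end{equation}
These intervals do not depend on $\omega$, and lie at distance at least $1$ from each other and from $0$. So $Y_k$ consists of the points of $\overline{X\cup M}$ which satisfy \eqref{band}, and the lemma follows.
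\end{pf}

\noindent Next we read the dips of the markers. Say that $v\in C$ is the \emph{foot} of a point $m$ in a set $C$ if
$$\forall v'\in C\quad d(m,v')\ge d(m,v)+\min\big(\tfrac12,d(v,v')\big).$$
Isometries preserve this relation. If $v$ and $v'$ are the feet of $m$ and $m'$ in $C$, adding the two defining inequalities gives
\begin{equation}\label{feet}
\min\big(\tfrac12,d(v,v')\big)\le d(m,m').
\end{equation}

\begin{lem}\label{dips}
Let $k\ge1$ and $m=y_k(g)$.\\
(1) The foot of $m$ in $Y_0$ is $y_0(g)$, and $d(m,y_0(g))=2+\rho_k+u_k(\omega,g)$.\\
(2) If $C\subseteq\overline{I_{2k}}$ contains $gw_k$ and $d(C,Y_0)\ge1$, then $gw_k$ is the foot of $m$ in $C$. In particular, if $w_k=y_j(h)$ with $j\ge1$, then $y_j(gh)$ is the foot of $m$ in $Y_j$.
\end{lem}

\begin{pf}{Lemma \ref{dips}}
Let $t=3+u_k(\omega,g)+\rho_k$. By \eqref{marker} and continuity, $d(m,v)\ge t-\beta_g(v)$ on $\overline{I_{2k}}$. Equality holds at $y_0(g)$ and at $gw_k$, because (P1) and the choice of $\rho_k$ put both points within $\rho_k-1$ of $ga$.

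For (1), note that $\beta_g(v)\le1-\min(\frac12,d(y_0(g),v))$, with equality at $y_0(g)$. For (2), note that $\beta_g(v)=\frac12-\min(\frac12,d(gw_k,v))$ on $C$. The last assertion holds because $j<k$, and $d(Y_j,Y_0)\ge1$ by \eqref{band}.
\end{pf}

\begin{prop}\label{full}
Let $\varphi\colon Z_\omega\to Z_{\omega'}$ be an isometry with $\varphi(X)=X$. There is $g\in G$ such that $\omega'=g\omega$ and $\varphi=\hat g$.
\end{prop}

\begin{pf}{Proposition \ref{full}}
We use Lemma \ref{colors} throughout. Choose $g_n\in G$ such that $y_0'(g_n)\to\varphi(y_0(1))$.

\smallskip
\noindent\emph{Step 1: $y_k'(g_n)\to\varphi(y_k(1))$ for every $k\ge1$.}
Choose $h_n$ with $y_k'(h_n)\to\varphi(y_k(1))$. Taking feet in $Y_0'$, Lemma \ref{dips}(1) and \eqref{feet} give $y_0'(h_n)\to\varphi(y_0(1))$. Hence $d_G(g_n,h_n)\to0$ by \eqref{strict}, and \eqref{unif} gives the assertion.

\smallskip
\noindent\emph{Step 2: $y_j'(g_nh)\to\varphi(y_j(h))$ for all $j\ge0$ and $h\in G_0$.}
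If $j\ge1$, choose $k$ with $w_k=y_j(h)$, and take feet in $Y_j'$ in Step 1, using Lemma \ref{dips}(2). The case $j=0$ follows from the case $j=1$ by taking feet in $Y_0'$.

\smallskip
\noindent\emph{Step 3: $(g_n)$ converges in $G$.}
The metric $\Delta$ defined at step $0$ of the construction does not depend on $\omega$. It is left-invariant by (P1), and compatible with the topology of $G$ by \eqref{unif} and \eqref{strict}. Both $Y_0$ and $Y_0'$ are thus identified with the completion $\widehat G$ of $(G,\Delta)$, and $\varphi$ induces an element of $\Iso(\widehat G)$. By Step 2, this element is the pointwise limit of the left translations by $g_n$.

Left translation embeds $G$ as a topological subgroup of $\Iso(\widehat G)$. This subgroup is closed, as is every subgroup of a Polish group which is Polish in the induced topology. So $g_n$ converges to some $g\in G$.

\smallskip
\noindent\emph{Step 4: $\omega'=g\omega$.}
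By Steps 2 and 3 and continuity, $\varphi(y_k(h))=y_k'(gh)$ for all $k\ge0$ and $h\in G$. The distance formula in Lemma \ref{dips}(1) then gives $u_k(\omega,h)=u_k(\omega',gh)$ for all $k\ge1$ and $h\in G$. The zero set of $u_k(\omega,\cdot)$ is the $k$-th term of $\omega$, so $\omega'=g\omega$.

\smallskip
\noindent\emph{Step 5: $\varphi=\hat g$.}
The isometry $\psi=\hat g^{-1}\circ\varphi$ of $Z_\omega$ fixes every marker. Let $z\in Z_\omega$ satisfy $d(z,a)\le1$. By \eqref{band}, $d(\psi(z),Y_0)=d(z,Y_0)\ge2$.

Let $0<\varepsilon<\frac14$, and choose $w,w'\in D$ within $\varepsilon$ of $z$ and $\psi(z)$ respectively. There is $k$ with $w_k=w$ and $w'\in I_{2k}$. The marker $m=y_k(1)$ is equidistant from $z$ and $\psi(z)$, so Lemma \ref{dips}(2) with $C=\{w,w'\}$ gives
$$\min\big(\tfrac12,d(w,w')\big)\le d(m,w')-d(m,w)\le2\varepsilon .$$
Thus $d(z,\psi(z))\le4\varepsilon$, and so $\psi(z)=z$. By Lemma \ref{ury} and (U2), $\psi$ is the identity.
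\end{pf}

\subsection{End of the proof of Theorem \ref{general}}

It remains to identify the spaces $Z_\omega$ with $\U$ in a Borel way. Enumerate $D$ as $(e_i)_{i\in\N}$.

The dense sequences in $\U$ form a $G_\delta$ subset $P$ of $\U^{\N}$, on which $\Iso(\U)$ acts continuously. Two of them lie in the same orbit exactly when they have the same matrix of distances. So the orbits are closed in $P$, and saturations of open sets are open. By (B2) there is a Borel transversal, and the element of this transversal having a given distance matrix depends in a Borel way on that matrix.

The matrix $(d_\omega(e_i,e_j))$ is Borel in $\omega$ by (P2), and it is the matrix of an element of $P$ by Lemma \ref{ury}. We thus obtain isometries $\theta_\omega\colon Z_\omega\to\U$ such that $\omega\mapsto\theta_\omega(v)$ is Borel for all $v\in D$. The same holds for all $v\in I$, since $v$ is the limit of a sequence in $D$ which does not depend on $\omega$. Define
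$$j_\omega={\theta_\omega}_{|X},\qquad c(g,\omega)=\theta_{g\omega}\circ\hat g\circ\theta_\omega^{-1}.$$
Then $\omega\mapsto j_\omega$ is Borel, and assertion (1) holds.

For $v\in I$, the point $\theta_\omega(gv)$ is Borel in $\omega$ and continuous in $g$, hence jointly Borel. For $z\in\U$, let $i(n,\omega)$ be the least $i$ with $d(\theta_\omega(e_i),z)<2^{-n}$. Then $c(g,\omega)(z)=\lim_n\theta_{g\omega}(ge_{i(n,\omega)})$, so $c$ is Borel.

Finally, fix $\omega$ and $\omega'$. The map in assertion (2) is onto by Proposition \ref{full}. When $g\omega=\omega'$, the isometry $c(g,\omega)$ sends $\theta_\omega(v)$ to $\theta_{\omega'}(gv)$ for each $v\in I$, so it depends continuously on $g$ by \eqref{unif}. Taking $v=y_0(1)$, \eqref{strict} shows that the images of $\theta_\omega(v)$ under $c(g,\omega)$ and $c(h,\omega)$ are at distance at least $d_G(g,h)$ whenever $g\omega=h\omega=\omega'$. So the map is injective and its inverse is continuous. This completes the proof.\hfill$\lozenge$

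\medskip
\noindent{\bf Remark.} Taking $\Omega=\R$ with the trivial action shows that each pair $(G,\pi)$ in Theorem \ref{main}(c) is realized by continuum many pairwise noncongruent copies of $X$. For example, every Polish group is the stabilizer of continuum many noncongruent isometric copies of $\N$ in $\U$.

\end{document}
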